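\documentclass[10pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}
\usepackage[a4paper, margin=1.1in]{geometry}

\def\R{\mathbb R}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cJ{\mathcal J}
\def\fa{\mathfrak a}
\def\la{\langle}
\def\ra{\rangle}
\def\MCP{\mathrm{MCP}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The MCP on an open dense set]{Smooth two-step sub-Riemannian structures satisfy the measure contraction property on an open dense set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 53C21}
\keywords{measure contraction property, sub-Riemannian manifold}

\begin{document}

\begin{abstract}
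We prove that every smooth sub-Riemannian manifold of step $2$ satisfies the $\MCP(0,N)$ locally on an open dense set, with $N$ depending only on the dimension. No analyticity, genericity or condition on abnormal geodesics is assumed. The conclusion is optimal: every closed nowhere dense subset of $\R^n$, $n\ge4$, is the set where the property fails for some such structure. On a compact equiregular manifold of step $2$, an arbitrarily small conformal change of the metric removes this set and yields a global $\MCP$. The open-dense theorem extends, without the uniform exponent, to structures of any step whose tangent groups are Lipschitz. The proof replaces real-analyticity by the fact that the geodesic equations are polynomial in the covector.
\end{abstract}

\maketitle

\section{Introduction}

The curvature-dimension condition of Lott--Villani \cite{LV09} and Sturm \cite{S06} extends lower Ricci bounds to metric measure spaces, but it excludes all sub-Riemannian manifolds that are not Riemannian \cite{J21,RS23}. The usual substitute is the measure contraction property ($\MCP$) of Ohta \cite{O07} and Sturm \cite{S06}, which Juillet \cite{J09} established for the Heisenberg groups. On ideal structures it leads to Brunn--Minkowski inequalities \cite{BR19} and to nearly sharp Poincar\'e inequalities \cite{M21}. It is therefore important to know which structures satisfy it.

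Badreddine and Rifford \cite{BR20} proved the $\MCP(0,N)$, for some $N$, on compact real-analytic manifolds of step $2$. They also proved it on \emph{Lipschitz} Carnot groups, that is, those whose distance is locally Lipschitz in charts off the diagonal. In the smooth category the property is known for compact fat structures \cite[Corollary 9.24]{BMR26}. It can fail in step $3$, as Borza and Rizzi \cite{BR25} showed. Rizzi and Zhang \cite{RZ26} then found that it can fail for a smooth, compact, ideal structure of step $2$.

Their example raises the question of how much of the theorem of Badreddine and Rifford survives for an arbitrary smooth structure. Our main result is that the failure is always confined to a nowhere dense set. All manifolds in this paper are complete, and the local $\MCP$ is recalled in Definition \ref{dMCP}.

\begin{theorem}\label{tmain}
For every $n\ge2$ there is $N_n<\infty$ with the following property. Every smooth sub-Riemannian manifold of dimension $n$ and step at most $2$ contains an open dense set $U$ such that, for every smooth positive measure, the $\MCP(0,N_n)$ holds near each point of $U$.
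\end{theorem}

A bound on the exponent in terms of the dimension is not contained in \cite{BR20}, even in the analytic case. Call \emph{exceptional set} the closed set of points near which no $\MCP(K,N)$ holds. Theorem \ref{tmain} is the only restriction on this set, whose complement may thus have arbitrarily small measure.

\begin{theorem}\label{tsharp}
Let $n\ge4$, and let $F\subset\R^n$ be closed and nowhere dense. There is a smooth equiregular structure of step $2$ on $\R^n$ whose exceptional set is exactly $F$, for every smooth positive measure.
\end{theorem}

On the other hand, in the equiregular case neither the distribution nor the conformal class is an obstruction.

\begin{theorem}\label{tconf}
For every $n$ there is $N_n'<\infty$ with the following property. Let $(\cH,g)$ be a smooth equiregular structure of step $2$ on a compact $n$-manifold $M$. There is a finite-dimensional space $\mathcal V\subset C^\infty(M)$, depending only on $M$, such that for almost every $\varphi\in\mathcal V$ and every smooth positive measure, $(\cH,e^{-2\varphi}g)$ satisfies the $\MCP(K,N'_n)$ for some $K\in\R$, and the $\MCP(0,N)$ for some $N<\infty$.
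\end{theorem}

In particular, the example of \cite{RZ26} is a $C^\infty$ limit of conformally equivalent structures with the $\MCP$. Our last result concerns arbitrary step. It says that the $\MCP$ passes from Lipschitz tangent groups to the manifold.

\begin{theorem}\label{tstep}
Every smooth sub-Riemannian manifold contains an open dense set $U$ of regular points with the following property. If the tangent Carnot group at $x_0\in U$ is Lipschitz, then there is $N<\infty$ such that the $\MCP(0,N)$ holds near $x_0$ for every smooth positive measure.

The set $U$ contains all regular points near which the structure is real-analytic. A compact, equiregular, real-analytic manifold with Lipschitz tangent groups satisfies the $\MCP(0,N)$ for some $N$.
\end{theorem}

This applies for instance to medium-fat distributions of step $3$, and in the equiregular case it contains both theorems of \cite{BR20}. The assumption on the tangent group cannot be dropped, because of the Engel group \cite{BR25}. We do not claim that it is necessary, and we make no attempt to optimize $N_n$ and $N_n'$.

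\subsection{Sketch of the argument}
As in \cite{BR20}, the $\MCP$ follows from two estimates along short geodesics. The first is a bound on the covector, which we need at the scale of the geodesic. We obtain it by a blow-up and an index argument of the kind used in \cite{AS99,AL09,R23}. The second is the inequality $|\sigma(1)|\le\kappa\|\sigma\|_{L^2}$ for the horizontal part $\sigma$ of any solution of the adjoint equation. This is where analyticity enters \cite{BR20}, and it is what fails in \cite{RZ26}.

The derivatives of $\sigma$ are polynomials in the covectors, with coefficients that are smooth in the base point. Once the base point is frozen, they generate an ascending chain of polynomial ideals, which stabilizes. At a generic point the resulting identity extends to a neighbourhood. It is a linear differential equation for $\sigma$ with bounded coefficients, and this gives the second estimate. Such chains are a classical tool for polynomial vector fields, see \cite{NY99}. The extension step is an elementary form of generic freeness, similar in spirit to Gromov's open-dense theorem \cite{G88}.

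In step $2$, a uniform Artin--Rees lemma shows that $\sigma$ solves a small perturbation of a universal equation, so the exponent depends only on $n$. The same equation is available whenever the jet of $\sigma$ satisfies a polynomial lower bound. We prove such a bound for almost every conformal factor by a covering argument, as in the theory of prevalence \cite{HSY92}. For Theorem \ref{tsharp} we use the frame of \cite{RZ26}, with a function depending on all the variables.

\subsection*{Use of AI}
This paper, including its proofs, was written by an AI system.

\section{Preliminaries}

\subsection{Sub-Riemannian manifolds}
We refer to \cite{ABB20} for background. Let $(\cH,g)$ be a complete sub-Riemannian structure on a connected $n$-manifold $M$, defined by finitely many smooth bracket-generating vector fields. The rank may vary. We write $d$ for the distance, $d_x=d(x,\cdot)$, and $\cH^j$ for the span of the brackets of length at most $j$. Geodesics are parametrized on $[0,1]$ with constant speed.

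A point is \emph{regular} if all the dimensions $\dim\cH^j$ are constant near it. Regular points form an open dense set, and the structure is \emph{equiregular} if all points are regular. Near a regular point there is an \emph{adapted frame} $X_1,\dots,X_n$, with weights $w_a$. This means that $X_1,\dots,X_k$ is an orthonormal basis of $\cH$, and the $X_a$ with $w_a\le j$ form a basis of $\cH^j$. Then
\[
[X_i,X_a]=\sum_b c_{ia}^bX_b\quad(i\le k),\qquad c_{ia}^b=0\ \text{ if } w_b>w_a+1 .
\]
The sub-Laplacian of a smooth positive measure $\mu$ is $\Delta_\mu=\sum_{i\le k}\big(X_i^2+\mathrm{div}_\mu(X_i)X_i\big)$.

Let $u\in L^2([0,1],\R^k)$ be a control, and let $\gamma$ solve $\dot\gamma=\sum u_iX_i(\gamma)$, $\gamma(0)=x$. We set $E_x(u)=\gamma(1)$ and $\cJ(u)=\frac12\|u\|^2$. Each $\eta\in T^*_{\gamma(1)}M$ is the final value of a unique \emph{adjoint curve} $\eta_t$ over $\gamma$, characterized by
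\begin{equation}\label{eadj}
\frac{d}{dt}\la\eta_t,Y\ra=\sum_{i\le k}u_i(t)\la\eta_t,[X_i,Y]\ra\qquad\text{for all vector fields }Y.
\end{equation}
Its \emph{switching function} is $\sigma^\eta(t)=(\la\eta_t,X_i\ra)_{i\le k}$, and
\begin{equation}\label{edE}
\la\eta,dE_x(u)v\ra=\int_0^1\la\sigma^\eta(t),v(t)\ra\,dt .
\end{equation}
The curve is \emph{normal}, with covector $\lambda$, if $u=\sigma^\lambda$. It is \emph{abnormal} if $\sigma^\eta\equiv0$ for some $\eta\ne0$. These notions do not depend on the frame.

Let $\cS(x)$ be the set of points $y\ne x$ near which $d_x$ is smooth. We use three standard facts.
\begin{enumerate}
\item[(S1)] A point $y\neq x$ lies in $\cS(x)$ if and only if it is joined to $x$ by a unique minimizing geodesic, which is not abnormal and along which $y$ is not conjugate to $x$ \cite[Theorem 11.8]{ABB20}.
\item[(S2)] If this geodesic $\gamma$ has no non-trivial abnormal segment, then $\gamma((0,1])\subset\cS(x)$. This follows from (S1) and \cite[Theorem 8.72]{ABB20}.
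\item[(S3)] If $d_x$ is locally Lipschitz in charts on an open set, then almost every point of that set lies in $\cS(x)$. This follows from the theorems of Rademacher and Sard, see the proof of \cite[Proposition 2.2]{BR20}.
\end{enumerate}

\subsection{Rescaling}\label{ssres}
Fix an adapted frame near a regular point $x_0$. For $x$ near $x_0$ and small $r>0$, let
\[
\Phi_{x,r}(z)=\exp\Big(\sum_a r^{w_a}z_aX_a\Big)(x),\qquad X_a^{x,r}=r^{w_a}\Phi_{x,r}^*X_a .
\]
We recall the nilpotent approximation \cite{B96,J14}. The fields $X_a^{x,r}(z)$ extend smoothly, jointly in $(x,r,z)$, to $r=0$. The $X_a^{x_0,0}$ form a left-invariant frame of the \emph{tangent Carnot group} at $x_0$, identified with $\R^n$ by exponential coordinates. As $(x,r)\to(x_0,0)$, the functions $r^{-1}d_x\circ\Phi_{x,r}$ converge locally uniformly to the distance from the origin in that group. We denote by $E^{x,r}$ the end-point map of $X_1^{x,r},\dots,X_k^{x,r}$ based at $0$. It is smooth in $(x,r,u)$.

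Let $\gamma$ be normal with covector $\lambda$, let $\eta_t$ be an adjoint curve over $\gamma$, and let $r>0$. Put
\begin{equation}\label{epq}
p_a(t)=r^{w_a-2}\la\lambda_t,X_a\ra,\qquad q_a(t)=r^{w_a-1}\la\eta_t,X_a\ra .
\end{equation}
By \eqref{eadj}, $(\gamma,p,q)$ is an integral curve of
\begin{equation}\label{eZ}
Z=\sum_{i\le k}p_i\Big(rX_i+\sum_{a,b}r^{1+w_a-w_b}c_{ia}^b\,(p_b\partial_{p_a}+q_b\partial_{q_a})\Big).
\end{equation}
This field is polynomial in $(p,q,r)$. We write $Z_1$ for its value at $r=1$. We split $p=(u,\theta)$ and $q=(\sigma,\zeta)$, with $u,\sigma\in\R^k$. Then $ru$ is the control of $\gamma$, and the $\ell$-th derivative of $\sigma^\eta$ is the value of $Z^\ell\sigma$ along the curve. Note that $Z^\ell\sigma$ is linear in $q$ and homogeneous of degree $\ell$ in $p$.

When the step at $x_0$ is at most $2$, the component $\theta$ does not depend on $r$. In this case we define the skew-symmetric $k\times k$ matrix
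\[
\Omega(x,\theta)_{ji}=\sum_{b>k}c_{ij}^b(x)\theta_b .
\]
Here $X_j^{x_0,0}=\partial_j+\frac12\sum_{i\le k<b}c_{ij}^b(x_0)z_i\partial_b$ for $j\le k$, and $X_b^{x_0,0}=\partial_b$ for $b>k$. If $\theta$ denotes the last $n-k$ components of $\lambda\in(\R^n)^*$, it follows that
\begin{equation}\label{ehess2}
\lambda\, d^2E^{x_0,0}(u)(v,v)=\iint_{0<s<t<1}\la\Omega(x_0,\theta)v(s),v(t)\ra\,ds\,dt .
\end{equation}

\subsection{Measure contraction property}
Let $\mathsf s_K$ solve $\mathsf s_K''+K\mathsf s_K=0$, with $\mathsf s_K(0)=0$ and $\mathsf s_K'(0)=1$. Let $A_{x,s}$ be the set of points $\gamma(s)$, where $\gamma$ is the unique minimizing geodesic from $x$ to a point of $A$.

\begin{definition}\label{dMCP}
Let $K\in\R$ and $N>1$. The $\MCP(K,N)$ holds on an open set $\cO$ if, for every $x\in\cO$, almost every point of $\cO$ is joined to $x$ by a unique minimizing geodesic, and
\begin{equation}\label{eMCP}
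\mu(A_{x,s})\ge\int_A s\left[\frac{\mathsf s_K(sd_x/\sqrt{N-1})}{\mathsf s_K(d_x/\sqrt{N-1})}\right]^{N-1}d\mu
\end{equation}
for all measurable $A\subset\cO$ and $s\in[0,1]$. It holds near $x_0$ if it holds on a neighbourhood of $x_0$. The manifold satisfies the $\MCP(K,N)$ if one can take $\cO=M$.
\end{definition}

The corresponding differential inequality is
\begin{equation}\label{elap}
\frac12\Delta_\mu d_x^2\le1+\sqrt{N-1}\,d_x\,\frac{\mathsf s_K'(d_x/\sqrt{N-1})}{\mathsf s_K(d_x/\sqrt{N-1})} .
\end{equation}
Its right-hand side equals $N$ if $K=0$, and always tends to $N$ as $d_x\to0$. The next lemma is the pointwise form of \cite[Proposition 2.5]{BR20} and \cite[Proposition 6]{RZ26}.

\begin{lemma}\label{ldiff}
Fix $x\in M$.
\begin{enumerate}[(i)]
\item Let $A\subset\cS(x)$. If $A_{x,s}\subset\cS(x)$ and \eqref{elap} holds on $A_{x,s}$ for all $s\in(0,1]$, then \eqref{eMCP} holds.
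\item If \eqref{eMCP} holds for all $A$ in a neighbourhood of $y\in\cS(x)$, then \eqref{elap} holds at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_y$ be the geodesic from $x$ to $y\in\cS(x)$. While it stays in $\cS(x)$, the curve $t\mapsto\gamma_y(e^{-t})$ is a trajectory of the horizontal gradient of $-\frac12d_x^2$. By Liouville's formula,
\[
\mu(A_{x,s})=\int_A\exp\Big(-\int_s^1\frac12\Delta_\mu d_x^2(\gamma_y(t))\,\frac{dt}{t}\Big)d\mu(y).
\]
Inserting \eqref{elap} gives (i). For (ii), take $s$ close to $1$, shrink $A$ to $y$, and differentiate at $s=1$.
\end{proof}

\section{A finite-order criterion}

A \emph{test} is a triple $(x,y,\psi)$, where $x\ne y$ and $\psi$ is a smooth function with $\psi\le\frac12d_x^2$ near $y$ and equality at $y$. We say that a test is close to $x_0$ if both $x$ and $y$ are. Any minimizing control from $x$ to $y$ is a local minimum of $\cJ-\psi\circ E_x$. Hence the minimizing geodesic is unique, and it is normal with covector $d\psi(y)$. We call it the geodesic of the test.

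\begin{theorem}\label{tloc}
Let $x_0$ be a regular point with Lipschitz tangent group, and fix an adapted frame. Assume that there are $D\ge1$ and $C>0$ such that, along the geodesic of every test close enough to $x_0$, all switching functions satisfy
\begin{equation}\label{eFO}
|\sigma^{(D)}(t)|\le C\sum_{\ell<D}|\sigma^{(\ell)}(t)|,\qquad t\in[0,1].
\end{equation}
Then there is $N>1$ such that, for every smooth positive measure $\mu$:
\begin{enumerate}[(i)]
\item $\Delta_\mu\psi(y)\le N$ for all tests close enough to $x_0$;
\item the $\MCP(0,N)$ holds near $x_0$.
\end{enumerate}
If the step at $x_0$ is at most $2$, then $N$ depends only on $n$, $D$ and $C$.
\end{theorem}

Carnot groups of step at most $2$ are Lipschitz \cite{AL09}, so in that case \eqref{eFO} is the only assumption. We bound the covectors in Subsection \ref{sscov}, prove Theorem \ref{tloc} in Subsection \ref{ssloc}, and pass to compact manifolds in Subsection \ref{ssglob}.

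\subsection{Bounds on the covectors}\label{sscov}

\begin{lemma}\label{lindex}
Let $E$ be the end-point map, based at the origin, of a Lipschitz Carnot group of dimension $n$. Let $u\ne0$ be a minimizing control, and let $\eta\ne0$ satisfy $\eta\,dE(u)=0$. Then $\eta\,d^2E(u)$ is positive definite on a subspace of dimension $n+1$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the geodesic of $u$, and $y=\gamma(1)$. All derivatives of $E$ are taken at $u$. Since the distance is Lipschitz near $y$, there is $L$ such that
\[
\cJ(u')\ge\cJ(u)-L|E(u')-y|
\]
for $u'$ near $u$. Taking $u'=u+\varepsilon v$ with $v\in\ker dE$ and letting $\varepsilon\to0^\pm$, we get $u\perp\ker dE$. So $\gamma$ is normal, with some covector $\lambda$.

Let $I=[t_0,t_1]\subset[0,1]$ be a short interval. Then $\gamma|_I$ is the unique minimizer between its endpoints \cite[Section 4.7]{ABB20}. Since $|d^2E(v,v)|\le \mathrm{const}\,\|v\|_{L^1}^2$, we also have $|\lambda\,d^2E(v,v)|\le\frac12\|v\|^2$ for $v\in L^2(I)$. We claim that
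\begin{equation}\label{eclaim}
\eta\,d^2E(v,v)>0\qquad\text{for some }v\in L^2(I)\cap\ker dE .
\end{equation}

Suppose not, and consider
\[
F(\xi)=\min\{\cJ(u+v):v\in L^2(I),\ E(u+v)=\xi\}
=\mathrm{const}+\frac{d^2\big(\gamma(t_0),\,\xi\,y^{-1}\gamma(t_1)\big)}{2|I|}.
\]
This function is Lipschitz near $y$, and $v=0$ is the only minimizer for $\xi=y$. By weak compactness and convergence of the norms, the minimizers for $\xi$ tend to $0$ in $L^2$ as $\xi\to y$. For $s,B>0$, the function
\[
v\mapsto\cJ(u+v)-(\lambda+s\eta)E(u+v)+B|E(u+v)-y|^2,\qquad v\in L^2(I),
\]
has a critical point at $0$, with Hessian
\[
\|v\|^2-(\lambda+s\eta)\,d^2E(v,v)+2B|dE\,v|^2 .
\]
The first two terms define a bounded form, which is at least $\frac12\|v\|^2$ on $\ker dE$. Moreover $dE$ is injective on the finite-dimensional orthogonal complement of its kernel. So the Hessian is coercive for $B=B(s)$ large, and $0$ is a local minimum. Therefore, for $\xi$ near $y$,
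\[
F(\xi)\ge F(y)+(\lambda+s\eta)(\xi-y)-B|\xi-y|^2 .
\]
Thus $|\lambda+s\eta|$ is bounded by the Lipschitz constant of $F$ for every $s>0$. This is absurd, and \eqref{eclaim} follows.

Apply \eqref{eclaim} to $n+1$ disjoint short intervals. Let $v,v'$ be two of the resulting variations, with $v$ supported before $v'$. Then $E(u+\varepsilon v+\varepsilon'v')$ is a group product $a(\varepsilon)b(\varepsilon')$ with $\dot a(0)=0$, so $d^2E(v,v')=0$. The $n+1$ variations thus span the required subspace.
\end{proof}

Given a test close to $x_0$, let $r=d(x,y)$ and $\hat\psi=r^{-2}\psi\circ\Phi_{x,r}$. Let $u$ be the control of its geodesic divided by $r$, so that $|u|\equiv1$. Write $E=E^{x,r}$ and $\lambda=d\hat\psi(E(u))$. We call $(u,\lambda)$ the \emph{rescaled data} of the test. Since $\cJ-\hat\psi\circ E$ has a local minimum at $u$, for all $v$ we have
\begin{equation}\label{esecond}
\lambda\,dE(u)v=\la u,v\ra_{L^2},\qquad
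d^2\hat\psi\big(dE(u)v,dE(u)v\big)\le\|v\|^2-\lambda\,d^2E(u)(v,v).
\end{equation}
The last form is non-negative on $\ker dE(u)$. Hence it is not negative definite on any subspace of dimension $n+1$.

\begin{lemma}\label{lcov}
Let $x_0$ be a regular point with Lipschitz tangent group. There is $\Lambda$ such that $|\lambda|\le\Lambda$ and $|p(t)|\le\Lambda$ on $[0,1]$ for all tests close enough to $x_0$, where $p$ is given by \eqref{epq} with $r=d(x,y)$. If the step at $x_0$ is at most $2$, these tests also satisfy, in operator norm,
\begin{equation}\label{eOm}
\|\Omega(\gamma(t),\theta(t))\|\le2\pi n+1,\qquad t\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Take a sequence of tests converging to $x_0$, with rescaled data $(u_j,\lambda_j)$ and rescaled end-point maps $E_j$. Let $E=E^{x_0,0}$. Up to a subsequence, $u_j\rightharpoonup u$, and then $E_j(u_j)\to E(u)$. By convergence of the rescaled distances, $E(u)$ is at distance $1$ from the origin. As $\|u\|\le1$, the control $u$ is minimizing and $\|u\|=1$. So $u_j\to u$ strongly, and the first two derivatives of $E_j$ at $u_j$ converge to those of $E$ at $u$.

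Suppose that $|\lambda_j|\to\infty$ and $\lambda_j/|\lambda_j|\to\eta$. By \eqref{esecond}, $\eta\,dE(u)=0$. For large $j$, the form $\|v\|^2-\lambda_jd^2E_j(u_j)(v,v)$ is then negative definite on the subspace given by Lemma \ref{lindex}, which is impossible. Hence $\lambda$ is bounded, and so is $p_a(1)=\la\lambda,X_a^{x,r}\ra$. Since $|u|\equiv1$, the bound on $p(t)$ follows from \eqref{eZ} and Gronwall's lemma.

Now let the step be at most $2$, and assume that $\lambda_j\to\lambda$. Let $\theta$ be as in \eqref{ehess2}, and suppose that $\omega=\|\Omega(x_0,\theta)\|>0$. On some plane of $\R^k$, identified with $\mathbb C$, the matrix $\Omega(x_0,\theta)$ is the multiplication by $i\omega$. For $v(t)=\sum_{\ell=1}^na_\ell e^{2\pi i\ell t}$, formula \eqref{ehess2} gives
\[
\|v\|^2-\lambda\,d^2E(u)(v,v)=\sum_{\ell=1}^n\Big(1-\frac{\omega}{2\pi\ell}\Big)|a_\ell|^2 .
\]
This form cannot be negative definite, so $\omega\le2\pi n$. Finally $\dot\theta=O(r)$ by \eqref{eZ}, and \eqref{eOm} follows.
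\end{proof}

\subsection{Proof of Theorem \ref{tloc}}\label{ssloc}

\begin{lemma}\label{lobs}
There is $\kappa=\kappa(k,D,C)$ such that every smooth $\sigma:[0,1]\to\R^k$ with \eqref{eFO} satisfies $|\sigma(1)|\le\kappa\|\sigma\|_{L^2}$. If $\sigma$ vanishes on a non-trivial interval, then $\sigma\equiv0$.
\end{lemma}

\begin{proof}
By Gronwall's lemma, the $C^D$ norm of $\sigma$ is bounded by a constant times $\sum_{\ell<D}|\sigma^{(\ell)}(t)|$, for any $t$. This proves the second assertion. It also shows that the solutions with $\sum_{\ell<D}|\sigma^{(\ell)}(1)|=1$ form a relatively compact subset of $C^{D-1}$. Its closure does not contain $0$, so the $L^2$ norm is bounded below on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tloc}]
Take a test close to $x_0$, with rescaled data $(u,\lambda)$. Write $E=E^{x,r}$ and $\hat X_i=X_i^{x,r}$. Rescaling does not change the space of switching functions. On this space, by Lemma \ref{lobs}, the functional $\sigma\mapsto\sigma_i(1)$ is represented by some $v_i\in L^2$ with $\|v_i\|\le\kappa$. By \eqref{edE}, this means that $dE(u)v_i=\hat X_i(E(u))$. Hence \eqref{esecond} gives
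\begin{equation}\label{eXX}
X_i^2\psi(y)=\hat X_i^2\hat\psi(E(u))\le\|v_i\|^2-\lambda\,d^2E(u)(v_i,v_i)+\lambda\big(d\hat X_i\,\hat X_i\big).
\end{equation}
The right-hand side is bounded, by Lemma \ref{lcov}. The first-order part of $\Delta_\mu\psi(y)$ is $O(r)$, because $|X_i\psi(y)|\le r$. This proves (i).

If the step is at most $2$, then $d\hat X_i\,\hat X_i\to0$ as the test tends to $x_0$. By \eqref{ehess2} and \eqref{eOm}, the right-hand side of \eqref{eXX} is at most $\kappa^2(2\pi n+2)+o(1)$. So we can take $N=n\kappa^2(2\pi n+2)+1$.

For (ii), let $B=B(x_0,\rho)$ be a ball such that the estimates above hold for all tests with $x,y\in B$. Fix $x\in B$. By Lemma \ref{lcov}, the proximal subgradients of $d_x^2$ are locally bounded on $B\setminus\{x\}$. A continuous function with this property is locally Lipschitz \cite[Chapter 1, Theorem 7.3]{CLSW}. By (S3), $\cS(x)$ has full measure in $B$.

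Let $x,y\in B(x_0,\rho/3)$ with $y\in\cS(x)$. Then $(x,y,\frac12d_x^2)$ is a test, and its geodesic $\gamma$ stays in $B$ and is not abnormal. By Lemma \ref{lobs}, $\gamma$ has no non-trivial abnormal segment. By (S2) and (i), $\gamma((0,1])$ consists of points of $\cS(x)$ where $\frac12\Delta_\mu d_x^2\le N$. We conclude by Lemma \ref{ldiff}.
\end{proof}

\subsection{Compact manifolds}\label{ssglob}

\begin{corollary}\label{cglob}
Let $M$ be compact and equiregular. Assume that Theorem \ref{tloc} applies at every point, with a constant at most $N$. Assume also that every normal geodesic with a non-trivial abnormal segment is abnormal. Then $M$ satisfies the $\MCP(K,N)$ for some $K$, and the $\MCP(0,N')$ for some $N'$.
\end{corollary}

\begin{proof}
By compactness there is $\rho>0$ such that Lemma \ref{lcov} and Theorem \ref{tloc}(i) apply to all tests with $d(x,y)\le\rho$, in one of finitely many frames. Given a test with $d(x,y)>\rho$, let $z$ be the point of its geodesic with $d(z,y)=\rho$. By the triangle inequality, $(z,y,\tilde\psi)$ is a test, where
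\[
\tilde\psi=\tfrac12\big(\sqrt{2\psi}-d(x,z)\big)^2 .
\]
Since $d\psi(y)=\rho^{-1}d(x,y)\,d\tilde\psi(y)$, we see as above that $\cS(x)$ has full measure in $M$. By assumption, (S2) applies to all its points.

For $y\in\cS(x)$ and $\psi=\frac12d_x^2$ we get $1+\rho\,\Delta_\mu d_x(y)=\Delta_\mu\tilde\psi(y)\le N$. Together with the estimate for $d(x,y)\le\rho$, this gives
\[
\Delta_\mu d_x\le\frac{N-1}{\min\{d_x,\rho\}}\le\frac{N-1}{\rho}\coth\frac{d_x}{\rho}\qquad\text{on }\cS(x).
\]
So \eqref{elap} holds with $K=-(N-1)/\rho^2$. It also holds with $K=0$ and a larger exponent, since $d$ is bounded. We conclude by Lemma \ref{ldiff}.
\end{proof}

\section{Generic points}

\subsection{Extending polynomial identities}
Let $\cO$ be a manifold and let $T$ be a finite set of variables. For $P\in C^\infty(\cO)[T]$ and $x\in\cO$, we write $P(x)\in\R[T]$ for the polynomial with coefficients frozen at $x$.

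\begin{lemma}\label{lspread}
For every countable family $\mathcal P\subset C^\infty(\cO)[T]$ there is a dense set $R\subset\cO$ with the following property. Let $x_0\in R$ and $P,P_1,\dots,P_s\in\mathcal P$. If $P(x_0)$ lies in the ideal $(P_1(x_0),\dots,P_s(x_0))$ of $\R[T]$, then $P$ lies in the ideal $(P_1,\dots,P_s)$ of $C^\infty(\cO')[T]$, for some neighbourhood $\cO'$ of $x_0$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal P$ is stable under multiplication by monomials. For a finite $S\subset\mathcal P$, the function $x\mapsto\dim\operatorname{span}\{Q(x):Q\in S\}$ is bounded, integer-valued and lower semicontinuous. So it is locally constant on an open dense set. Let $R$ be the intersection of these countably many sets. It is dense by Baire's theorem.

By assumption, $P(x_0)$ is a linear combination of linearly independent polynomials $Q_1(x_0),\dots,Q_m(x_0)$, where each $Q_j$ is a monomial times one of the $P_i$. Near $x_0$, the $Q_j(x)$ remain independent, and the span of $P(x),Q_1(x),\dots,Q_m(x)$ still has dimension $m$. Hence $P=\sum a_jQ_j$ near $x_0$, and the functions $a_j$ are smooth by Cramer's rule.
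\end{proof}

\subsection{Proof of Theorem \ref{tstep}}
Let $U$ be the set of regular points that have a neighbourhood $\cO$, an adapted frame on $\cO$ and an integer $D\ge1$ such that
\begin{equation}\label{eNoeth}
Z^D\sigma=\sum_{\ell<D}A_\ell\,Z^\ell\sigma
\end{equation}
for some matrices $A_\ell$ with entries in $C^\infty(\cO)[p,q,r]$. This set is open. By taking the part of degree one in $q$, we may assume that the $A_\ell$ do not depend on $q$.

On the domain of any adapted frame, apply Lemma \ref{lspread} to the components of all the $Z^\ell\sigma$, and let $x_0\in R$. The ideals of $\R[p,q,r]$ generated by the $Z^\ell\sigma_i(x_0)$ with $\ell<D$ increase with $D$. By Hilbert's basis theorem they stabilize, and Lemma \ref{lspread} gives \eqref{eNoeth}. So $U$ is dense.

If the structure is analytic near a regular point $x_0$, we choose an analytic adapted frame. Polynomials whose coefficients are analytic germs at $x_0$ form a Noetherian ring. So \eqref{eNoeth} holds near $x_0$, and $x_0\in U$.

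Let $x_0\in U$ have a Lipschitz tangent group. By Lemma \ref{lcov}, along the geodesics of the tests close to $x_0$, the point $(\gamma(t),p(t),r)$ stays in a fixed compact set. Thus \eqref{eNoeth} implies \eqref{eFO}, and Theorem \ref{tloc} applies.

In the analytic case, switching functions along normal geodesics are analytic in $t$. So the last assertion follows from Corollary \ref{cglob}, with $N$ the largest constant for a finite cover. \qed

\begin{remark}
No assumption on the tangent groups was used to prove \eqref{eNoeth}. Hence, in any step, a switching function along a normal geodesic contained in $U$ either vanishes identically or has only zeros of finite order. In other words, such a geodesic is either abnormal or ample at all times, in the sense of \cite{ABR18}. The finite-order behaviour discussed in \cite[Section 1.1]{RZ26} is thus automatic on an open dense set.
\end{remark}

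\subsection{A universal equation in step two}
Fix an adapted frame on an open set $\cO$ of regular points of step at most $2$. From now on we take $r=1$ in \eqref{epq}, so that $|u|$ is the length of the geodesic. Let $\mathcal R=C^\infty(\cO)[p,q]$, and let $I$ be the ideal $(u_1,\dots,u_k)$. By \eqref{eZ},
\[
Z_1\mathcal R\subset I,\qquad Z_1u\equiv\Omega(x,\theta)u\pmod{I^2}.
\]
So $Z_1$ preserves each power $I^j$. The quotient $I^j/I^{j+1}$ is the free $\mathcal R/I$-module of forms of degree $j$ in $u$, and $Z_1$ acts on it as the linear map $\la\Omega u,\partial_u\ra$. Let $\chi_j$ be the characteristic polynomial of this map. Its coefficients are universal polynomials in the entries of $\Omega$.

By the Cayley--Hamilton theorem, $\chi_j(Z_1)I^j\subset I^{j+1}$, where the coefficients are written on the left. Therefore
\begin{equation}\label{eL}
L_\nu=\chi_\nu(Z_1)\circ\dots\circ\chi_0(Z_1)\qquad\text{satisfies}\qquad L_\nu\mathcal R\subset I^{\nu+1}.
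\end{equation}
The order of $L_\nu$ is $D=\binom{\nu+k}{k}>\nu$. Whenever $Z_1$ falls on a coefficient, it produces an element of $I$. Hence
\begin{equation}\label{eL2}
L_\nu=Z_1^D+\sum_{\ell<D}\big(b_\ell(\Omega)+b'_\ell\big)Z_1^\ell ,
\end{equation}
where the polynomials $b_\ell$ depend only on $k$ and $\nu$, and the $b_\ell'\in I$ do not involve $q$.

\begin{proposition}\label{puniv}
Assume that on a neighbourhood of $x_0\in\cO$, for every $\Lambda$ there is $C_\Lambda$ such that
\begin{equation}\label{estar}
|L_\nu\sigma|\le C_\Lambda|u|\sum_{\ell\le\nu}|Z_1^\ell\sigma|\qquad\text{whenever }|p|\le\Lambda .
\end{equation}
Then Theorem \ref{tloc} applies at $x_0$, with $N$ depending only on $n$ and $\nu$.
\end{proposition}

\begin{proof}
Along the geodesic of a test close to $x_0$ we have $|u|=d(x,y)$, and $\theta$ is bounded by Lemma \ref{lcov}. So $b'_\ell$ and $C_\Lambda|u|$ tend to $0$ as the test tends to $x_0$. By \eqref{eOm}, $|b_\ell(\Omega)|$ is bounded in terms of $n$ and $\nu$. Thus \eqref{eL2} and \eqref{estar} give \eqref{eFO}, with $D$ and $C$ bounded in terms of $n$ and $\nu$.
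\end{proof}

\subsection{Proof of Theorem \ref{tmain}}
We need two uniform facts on the ring $\R[p,q]$, where we still write $I=(u_1,\dots,u_k)$. The first goes back to Seidenberg \cite{S71}. The second is a uniform version of the Artin--Rees lemma.

\begin{lemma}\label{lalg}
There are integers $s_n\le\nu_n$, depending only on $n$, with the following properties.
\begin{enumerate}[(i)]
\item Let $0=\fa_0\subsetneq\fa_1\subsetneq\dots\subsetneq\fa_s$ be ideals, with $\fa_j$ generated by $\fa_{j-1}$ and forms of degree $j$. Then $s\le s_n$.
\item If $\fa$ is generated by forms of degree at most $s_n$, then $\fa\cap I^{\nu_n+1}\subset I\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the monomials by total degree. For equal total degree, the monomial of smaller degree in $u$ is the larger one, and the remaining ties are broken lexicographically. This is a monomial order. A form lies in $I^j$ if and only if its leading monomial does.

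(i) The ideal $\fa_j$ contains a form of degree $j$ whose leading monomial $m_j$ is not that of an element of $\fa_{j-1}$. So no $m_j$ is divisible by an earlier one. The finite sequences of monomials with this property and with $\deg m_j=j$ form a finitely branching tree. It has no infinite branch by Dickson's lemma, so it is finite by K\"onig's lemma.

(ii) By Dub\'e's theorem \cite{D90}, for any monomial order, the degrees in the reduced Gr\"obner basis of an ideal are bounded in terms of the number of variables and the degrees of the generators. So $\fa$ has a Gr\"obner basis of forms $f_j$ of degree at most some $\nu_n\ge s_n$.

Let $f\in\fa\cap I^{\nu_n+1}$, which we may take to be a form. Division gives $f=\sum a_jf_j$, where each non-zero $a_jf_j$ is a form of the same degree as $f$, with leading monomial not larger than that of $f$. Hence $a_jf_j\in I^{\nu_n+1}$. As $\deg f_j\le\nu_n$, the leading monomial of $a_j$ lies in $I$, and so $a_j\in I$.
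\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Let $\nu=\nu_n$. Let $U$ be the open set of regular points near which \eqref{estar} holds for some adapted frame. By Proposition \ref{puniv}, it suffices to prove that $U$ is dense. On the domain of an adapted frame, apply Lemma \ref{lspread} to the family of all $Z_1^\ell\sigma_i$, $u_jZ_1^\ell\sigma_i$ and $L_\nu\sigma_i$. We show that every $x_0\in R$ lies in $U$.

Let $\fa_s$ be the ideal of $\mathcal R$ generated by the $Z_1^\ell\sigma_i$ with $\ell<s$. Since $Z_1^\ell\sigma_i$ is a form of degree $\ell+1$, Lemma \ref{lalg}(i) gives $s\le s_n$ with $\fa_s(x_0)=\fa_{s+1}(x_0)$. By Lemma \ref{lspread}, $\fa_s=\fa_{s+1}$ after shrinking $\cO$. Then $\fa_s$ is stable under $Z_1$, so it contains $L_\nu\sigma_i$. By \eqref{eL} and Lemma \ref{lalg}(ii),
\[
L_\nu\sigma_i(x_0)\in\fa_s(x_0)\cap I^{\nu+1}\subset I\fa_s(x_0).
\]
By Lemma \ref{lspread} again, near $x_0$ we have $L_\nu\sigma=\sum_{\ell<s}B_\ell Z_1^\ell\sigma$, where the matrices $B_\ell$ have entries in $I$. As before, we may assume that they do not depend on $q$. This implies \eqref{estar}.
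\end{proof}

\section{Removing and prescribing the exceptional set}

\subsection{Proof of Theorem \ref{tconf}}
Let $h=3n+1$. Embed $M$ in a Euclidean space, and let $\mathcal V$ consist of the restrictions of the polynomials of degree at most $h$. At each point, $\mathcal V$ maps onto the space of $h$-jets. Cover $M$ by the interiors of finitely many closed coordinate balls, each contained in the domain of an adapted frame. Fix one such ball $B$.

The fields $e^\varphi X_a$ form an adapted frame for $e^{-2\varphi}g$. Write $X_u=\sum_{i\le k}u_iX_i$. The field \eqref{eZ} of the new frame, at $r=1$, is $Z_1^\varphi=e^\varphi W$, where $W$ acts as $X_u$ on functions of $x$, and
\begin{equation}\label{eW}
\begin{aligned}
Wp_a&=\sum_{i,b}c_{ia}^bu_ip_b+(X_u\varphi)\,p_a-|u|^2X_a\varphi,\\
Wq_a&=\sum_{i,b}c_{ia}^bu_iq_b+(X_u\varphi)\,q_a-\la u,\sigma\ra X_a\varphi .
\end{aligned}
\end{equation}

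\begin{lemma}\label{lloj}
There is an integer $\beta=\beta(n)$ such that, for almost every $\varphi\in\mathcal V$, there is $c>0$ with
\begin{equation}\label{eloj}
\sum_{\ell\le h+1}|(Z_1^\varphi)^\ell\sigma|\ge c\,|p|^{-\beta}|q|\qquad\text{whenever }x\in B,\ |u|=1 .
\end{equation}
\end{lemma}

\begin{proof}
We let $\varphi$ range in a fixed ball of $\mathcal V$. Constants may depend on this ball. We may assume that $|q|=1$, and also that $|\zeta|\ge\frac12$, since otherwise $|\sigma|\ge\frac12$.

Let $\tau=\Omega(x,\zeta)u$. By \eqref{eW}, $W\sigma-\tau$ is bilinear in $(u,\sigma)$. So for $\ell\le h$, $W^\ell\tau$ is a combination of the $(Z_1^\varphi)^j\sigma$ with $j\le h+1$, whose coefficients are $O(|p|^{h+1})$. It therefore suffices to bound from below, by a power of $|p|$, the function
\[
G_\varphi(x,p,q)=\max_{1\le\ell\le h}|W^\ell\tau| .
\]

Fix $(x,p,q)$. Let $T_\ell$ be the $\ell$-th derivative of $\varphi$ at $x$ in the chart. Define $(\alpha',\alpha'')\in\R^k\times\R^{n-k}$ by $\alpha_a=T_\ell(X_u,\dots,X_u,X_a)$. The derivative $T_\ell$ appears in $W^\ell\tau$ only when the first $W$ produces $d\varphi$ and the other $\ell-1$ act on it as $X_u$. Thus \eqref{eW} gives
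\[
W^\ell\tau=\Omega(x,\zeta)\big(2\la\alpha',u\ra u-\alpha'\big)-\la u,\sigma\ra\,\Omega(x,\alpha'')u+\big(\text{terms involving only }T_1,\dots,T_{\ell-1}\big).
\]
The map $T_\ell\mapsto(\alpha',\alpha'')$ is onto, and $\alpha'\mapsto2\la\alpha',u\ra u-\alpha'$ is an isometry. Also $\Omega(x,\zeta)\ne0$, because the step is $2$ and $\zeta\ne0$. So $W^\ell\tau$ is an affine function of $T_\ell$ with non-zero linear part. This linear part depends only on $(x,u,q)$, which ranges in a compact set, so its norm is bounded below.

The image of the Lebesgue measure of our ball under $\varphi\mapsto(T_1,\dots,T_h)$ has bounded support and bounded density, uniformly in $x$. Integrating successively in $T_h,\dots,T_1$, we obtain
\begin{equation}\label{esmall}
\big|\{\varphi:G_\varphi(x,p,q)\le\delta\}\big|\le C\delta^h ,
\end{equation}
with $C$ independent of $(x,p,q)$.

For $P\ge1$, let $\mathcal K_P\subset\R^{3n}$ be the set of points $(x,p,q)$ as above with $|p|\le P$. On this set $G_\varphi$ is Lipschitz with constant $CP^{h+1}$. For $\delta\le1$, the set $\mathcal K_P$ has a net of mesh $\delta P^{-h-1}$ with at most $C(P^{h+2}/\delta)^{3n}$ points. If $G_\varphi\le\delta$ somewhere in $\mathcal K_P$, then $G_\varphi\le C\delta$ at a point of the net. Since $h=3n+1$, \eqref{esmall} gives
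\[
\big|\{\varphi:\min_{\mathcal K_P}G_\varphi\le\delta\}\big|\le C\delta P^{3n(h+2)} .
\]
Take $\delta=\varepsilon P^{-3n(h+2)-1}$ and sum over $P=1,2,4,\dots$. Outside a set of $\varphi$ of measure at most $C\varepsilon$, we get $G_\varphi\ge\varepsilon(2|p|)^{-3n(h+2)-1}$ for all $(x,p,q)$. As $\varepsilon\in(0,1)$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tconf}]
Let $\varphi$ satisfy \eqref{eloj} on each ball of the cover, and put $\nu=\beta+h+1$. Recall that $(Z_1^\varphi)^\ell\sigma$ is homogeneous of degree $\ell$ in $p$. Applying \eqref{eloj} to $p/|u|$, we find
\[
\sum_{\ell\le\nu}|(Z_1^\varphi)^\ell\sigma|\ge c_\Lambda|u|^\nu|q|\qquad\text{whenever }|p|\le\Lambda .
\]
By \eqref{eL}, the operator $L_\nu$ of the new frame satisfies $|L_\nu\sigma|\le C_\Lambda|u|^{\nu+1}|q|$ on the same set. So \eqref{estar} holds near every point. By Proposition \ref{puniv}, Theorem \ref{tloc} applies everywhere, with a constant $N'_n$ depending only on $n$.

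Moreover, by \eqref{eloj}, no non-constant normal geodesic has a non-trivial abnormal segment. We conclude by Corollary \ref{cglob}.
\end{proof}

\subsection{Proof of Theorem \ref{tsharp}}
Let $A\in C^\infty(\R^n)$ with $|A|\le\frac12$ and $|\partial_3A|\le\frac12$. In coordinates $\xi$, consider the orthonormal frame
\[
X_1=\partial_1+(\xi_3+A(\xi))\,\partial_n,\qquad X_i=\partial_i\quad(2\le i\le n-1).
\]
For $n=4$ and $A=A(\xi_2)$ this is the frame of \cite{RZ26}. Since $[X_3,X_1]=(1+\partial_3A)\partial_n$, the structure is equiregular of step $2$. Its balls are bounded in $\R^n$, so it is complete. The next lemma is a variant of the main computation of \cite{RZ26}.

\begin{lemma}\label{lseg}
Let $a\in\R^n$, $\rho>0$, $b=a+\rho e_2$, and $\alpha(t)=A(a+t\rho e_2)$ for $t\in[0,1]$. If $\alpha$ is not constant, then $b\in\cS(a)$ and
\[
\frac12\Delta_\mu d_a^2(b)\ge\frac{\alpha(1)^2}{\int_0^1\alpha^2}+\rho\,\mathrm{div}_\mu(X_2)(b).
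\]
\end{lemma}

\begin{proof}
The constant control $u=\rho e_2$ joins $a$ to $b$, and
\[
dE_a(u)v=\Big(\int_0^1v,\ \int_0^1(a_3+\alpha)v_1\Big).
\]
This map is onto, as $\alpha$ is not constant. If $E_a(u')=\xi$, then
\[
\cJ(u')=\tfrac12\|u'-u\|^2+\rho(\xi_2-a_2)-\tfrac12\rho^2 .
\]
So $f=\frac12d_a^2$ is the sum of an affine function and half the squared distance from $u$ to the fibre $E_a^{-1}(\xi)$. Since $E_a$ is a submersion at $u$, the implicit function theorem shows that $f$ is smooth near $b$, with
\[
df(b)=\rho\,d\xi_2,\qquad d^2f(b)(Y,Y)=\min\{\|v\|^2:dE_a(u)v=Y\}.
\]
As $dX_i\,X_i$ is a multiple of $\partial_n$, we have $X_i^2f(b)=d^2f(b)(X_i,X_i)\ge0$. If $dE_a(u)v=X_1(b)$, then $\int_0^1\alpha v_1=\alpha(1)$. The claim now follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsharp}]
If $F$ is empty, take $A=0$ and apply Theorem \ref{tstep}. Otherwise, since $F$ is nowhere dense, there are distinct points $a^j\notin F$, $j\ge1$, with $\operatorname{dist}(a^j,F)\to0$, which accumulate at every point of $F$. Choose pairwise disjoint closed Euclidean balls $B_j\subset\R^n\setminus F$, centred at $a^j$, with radii $2\rho_j\to0$. They form a locally finite family in $\R^n\setminus F$.

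Choose smooth functions $A_j$ supported in $B_j$, and numbers $\varepsilon_j>0$, such that
\[
\|A_j\|_{C^j}\le2^{-j-2},\qquad A_j(a^j+t\rho_je_2)=\varepsilon_jt^j\quad\text{for }t\in[0,1].
\]
Then $A_0=\sum_jA_j$ is smooth. For this function, the quotient $\alpha(1)^2/\int_0^1\alpha^2$ on the $j$-th segment equals $2j+1$.

We now use Whitney's approximation theorem \cite[Lemma 6]{W34}. For every positive continuous function $\varepsilon$ on $\R^n\setminus F$, it provides a real-analytic function $A$ on that set such that
\[
|\partial^m(A-A_0)(\xi)|<\varepsilon(\xi)\qquad\text{for all multi-indices with }|m|\le1/\varepsilon(\xi).
\]
We take $\varepsilon\le\min\{\frac14,\operatorname{dist}(\cdot,F)^2\}$. Then each derivative of $A-A_0$ is $O(\operatorname{dist}(\cdot,F)^2)$ near $F$. So, setting $A=A_0$ on $F$, we obtain a smooth function on $\R^n$ with $|A|,|\partial_3A|\le\frac12$. We also take $\varepsilon$ so small on $B_j$ that the quotient for $A$ on the $j$-th segment is at least $2j$. In particular, $A$ is not constant on that segment.

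Off $F$ the structure is analytic, so by Theorem \ref{tstep} the exceptional set is contained in $F$. Conversely, let $\xi\in F$, and put $b^j=a^j+\rho_je_2$. Along a subsequence, $a^j$ and $b^j$ tend to $\xi$, while $\Delta_\mu d^2_{a^j}(b^j)\to+\infty$ by Lemma \ref{lseg}. By Lemma \ref{ldiff}(ii), no $\MCP(K,N)$ holds near $\xi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB20} A.~Agrachev, D.~Barilari, U.~Boscain, \emph{A comprehensive introduction to sub-Riemannian geometry}, Cambridge University Press, 2020.

\bibitem{ABR18} A.~Agrachev, D.~Barilari, L.~Rizzi, \emph{Curvature: a variational approach}, Mem. Amer. Math. Soc. 256 (2018).

\bibitem{AL09} A.~Agrachev, P.~Lee, \emph{Optimal transportation under nonholonomic constraints}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem{AS99} A.~Agrachev, A.~Sarychev, \emph{Sub-Riemannian metrics: minimality of abnormal geodesics versus subanalyticity}, ESAIM Control Optim. Calc. Var. 4 (1999).

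\bibitem{BR20} Z.~Badreddine, L.~Rifford, \emph{Measure contraction properties for two-step analytic sub-Riemannian structures and Lipschitz Carnot groups}, Ann. Inst. Fourier 70 (2020).

\bibitem{BMR26} D.~Barilari, A.~Mondino, L.~Rizzi, \emph{Unified synthetic Ricci curvature lower bounds for Riemannian and sub-Riemannian structures}, arXiv:2211.07762.

\bibitem{BR19} D.~Barilari, L.~Rizzi, \emph{Sub-Riemannian interpolation inequalities}, Invent. Math. 215 (2019).

\bibitem{B96} A.~Bella\"iche, \emph{The tangent space in sub-Riemannian geometry}, in Sub-Riemannian geometry, Progr. Math. 144, Birkh\"auser, 1996.

\bibitem{BR25} S.~Borza, L.~Rizzi, \emph{Failure of the measure contraction property via quotients in higher-step sub-Riemannian structures}, arXiv:2505.09681.

\bibitem{CLSW} F.~Clarke, Yu.~Ledyaev, R.~Stern, P.~Wolenski, \emph{Nonsmooth analysis and control theory}, Springer, 1998.

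\bibitem{D90} T.~Dub\'e, \emph{The structure of polynomial ideals and Gr\"obner bases}, SIAM J. Comput. 19 (1990).

\bibitem{G88} M.~Gromov, \emph{Rigid transformations groups}, in G\'eom\'etrie diff\'erentielle (Paris, 1986), Hermann, 1988.

\bibitem{HSY92} B.~Hunt, T.~Sauer, J.~Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992).

\bibitem{J14} F.~Jean, \emph{Control of nonholonomic systems: from sub-Riemannian geometry to motion planning}, Springer, 2014.

\bibitem{J09} N.~Juillet, \emph{Geometric inequalities and generalized Ricci bounds in the Heisenberg group}, Int. Math. Res. Not. (2009).

\bibitem{J21} N.~Juillet, \emph{Sub-Riemannian structures do not satisfy Riemannian Brunn--Minkowski inequalities}, Rev. Mat. Iberoam. 37 (2021).

\bibitem{LV09} J.~Lott, C.~Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. 169 (2009).

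\bibitem{M21} E.~Milman, \emph{The quasi curvature-dimension condition with applications to sub-Riemannian manifolds}, Comm. Pure Appl. Math. 74 (2021).

\bibitem{NY99} D.~Novikov, S.~Yakovenko, \emph{Trajectories of polynomial vector fields and ascending chains of polynomial ideals}, Ann. Inst. Fourier 49 (1999).

\bibitem{O07} S.~Ohta, \emph{On the measure contraction property of metric measure spaces}, Comment. Math. Helv. 82 (2007).

\bibitem{R23} L.~Rifford, \emph{Subdifferentials and minimizing Sard conjecture in sub-Riemannian geometry}, arXiv:2302.02660.

\bibitem{RS23} L.~Rizzi, G.~Stefani, \emph{Failure of curvature-dimension conditions on sub-Riemannian manifolds via tangent isometries}, J. Funct. Anal. 285 (2023).

\bibitem{RZ26} L.~Rizzi, Y.~Zhang, \emph{A two-step ideal sub-Riemannian structure with no measure contraction properties}, arXiv:2609.29698.

\bibitem{S71} A.~Seidenberg, \emph{On the length of a Hilbert ascending chain}, Proc. Amer. Math. Soc. 29 (1971).

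\bibitem{S06} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. 196 (2006).

\bibitem{W34} H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934).

\end{thebibliography}
\end{document}
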